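\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gr}{{\mathfrak r}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\gI}{{\mathfrak I}}
\newcommand{\gN}{{\mathfrak N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\rd}{\operatorname{rd}}
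\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\subjclass[2020]{Primary 11G10; Secondary 11F80, 11R32, 20F50}
\keywords{abelian variety, isogeny, division field, conductor, restricted Burnside problem.}

\begin{document}
\title{Certain abelian varieties of unrestricted dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any abelian variety over a number field, good outside a finite set $S$, and let $\ell$ be a prime. We show that there is one level $\ell^n$, independent of $d$, such that every abelian variety $B$ good outside $S$ with $B[\ell^n]\simeq A[\ell^n]^d$ is isogenous to $A^d$. The proof rests on a form of Faltings' finiteness theorem in which the dimension is not bounded in advance.

We also show, with no hypothesis on $L$-functions, that only finitely many isogeny classes of abelian varieties over $\Q$, of all dimensions together, have a given odd conductor and a solvable $2$-division field.
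\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a number field $K$ and a finite set $S$ of its primes, write $\gI(K,S)$ for the set of isogeny classes of simple abelian varieties over $K$ that are good outside $S$. Faltings \cite{Fal} proved that $\gI(K,S)$ has finitely many members of each dimension.

Unconditional results that treat all dimensions at once are scarce. The set $\gI(\Q,\emptyset)$ is empty \cite{Abr,Fon}, and the semistable members of $\gI(\Q,S)$ are known for a few small $S$; see \cite{Sch} and the survey \cite{CG}. Granting the analytic properties of $L$-functions, Mestre \cite{Mes} bounds the dimension in terms of the conductor, and Chenevier \cite{Che} proves an automorphic counterpart. In the other direction, infinite towers of number fields, or of arithmetic surfaces \cite{KP}, give varieties of unbounded dimension with a fixed set of bad primes.

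Brumer and Kramer \cite{BK2} obtained an isogeny criterion valid in every dimension. Let $A_{/\Q}$ be a favorable abelian surface of prime conductor $N$ whose $2$-division field passes a ray class field test. They show that a semistable $B$ of dimension $2d$ and conductor $N^d$ is isogenous to $A^d$ as soon as $B[2]$ is filtered by copies of $A[2]$. As in Schoof's work, the key is the vanishing of a group of extensions of $A[2]$ by itself. For general $A$, even the finiteness of the corresponding group for $A[\ell^\infty]$ is an unproved case of the Bloch--Kato conjecture.

Our first aim is a criterion of this kind for \emph{every} abelian variety over every number field. It needs no semistability, no condition on the conductor and no information about extensions. The price is a deeper level of torsion, but that level does not grow with $\dim B$.

\begin{theo}\label{isog}
Given $K$, $S$, a prime $\ell$ and an integer $g\ge1$, there is a constant $M$ with the following property. Let $A$ and $B$ be abelian varieties over $K$, good outside $S$, with $\dim A\le g$ and $\dim B$ arbitrary. Let $m$ be a multiple of $\ell$.
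\begin{enumerate}[{\rm i)}]
\item Suppose that the Galois module $B[m]$ has a filtration with $k$ graded pieces, each a subquotient of some power of $A[m]$. If $m>M^k$, then every simple isogeny factor of $B$ is an isogeny factor of $A$.
\item If $B[m]\simeq A[m]^d$ and $m>M$, then $B$ is isogenous to $A^d$.
\end{enumerate}
\end{theo}

For a fixed $d$, part (ii) follows from Faltings' theorems. The point is that one $M$ serves for all $d$. We deduce this from a finiteness theorem for the following class of varieties.

\begin{Def}\label{mod}
Let $r\ge1$. A finite group is \emph{$r$-moderate} if each of its non-abelian composition factors has order at most $r$. An abelian variety $B_{/K}$ is \emph{$r$-moderate at $\ell$} if $\Gal(K(B[\ell])/K)$ is $r$-moderate.
\end{Def}

Solvable groups are $1$-moderate. For a suitable $r$, the class also contains every $B$ such that $B[\ell]$ is filtered by modules from a given finite list. This is the situation of \cite{BK2,Sch}.

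\begin{theo}\label{few}
Given $K$, $S$, $\ell$ and $r$, there is a finite set $Q$ of primes outside $S$ such that only finitely many $B$ in $\gI(K,S)$ satisfy both of the following:
\begin{enumerate}[{\rm i)}]
\item $B$ is $r$-moderate at $\ell$;
\item for each $\gq$ in $Q$, the Frobenius endomorphism of $B\bmod\gq$ has at most $r$ distinct eigenvalues.
\end{enumerate}
The set $Q$ may be chosen to avoid any given finite set of primes.
\end{theo}

Both conditions hold automatically when $r$ is large compared with $\dim B$. Thus Theorem \ref{few} extends Faltings' finiteness theorem for isogeny classes.

Our last result replaces (ii) by a bound on the conductor. It is an unconditional case of the finiteness that follows from Mestre's inequality. Theorem \ref{condK} gives a version over other fields of small discriminant.

\begin{theo}\label{cond}
Let $\ell\le17$ be a prime not dividing $N$, and let $r\ge1$. Only finitely many isogeny classes of abelian varieties over $\Q$, of all dimensions together, have conductor $N$ and are $r$-moderate at $\ell$.
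\end{theo}

These results fall short of the main questions of \cite{BK2}. They do not prove the paramodular conjecture, and they do not decide for which $S$ the simple semistable varieties good outside $S$ have bounded dimension. We could not remove moderation from Theorems \ref{few} and \ref{cond}, and it excludes varieties of large dimension with full symplectic image. Theorem \ref{isog} does not cover large prime values of $m$. Its constant is not explicit, so it does not recover the results of \cite{BK2} at level $2$.

The paper is arranged as follows. The theorems we quote are collected in \S\ref{review}. In \S\ref{rings} we attach a compact ring $R$ to an arbitrary family of abelian varieties. Faltings used this ring, together with Nakayama's lemma, for a pair of varieties. In \S\ref{burnside} we use the restricted Burnside problem to show that bounds on finitely many residue degrees confine a moderate Galois extension to a fixed number field. In \S\ref{global} this is applied to $R/\ell R$ to prove Theorem \ref{few}. The Weil bounds then turn a congruence modulo $m$ into an equality of Frobenius eigenvalues, which gives Theorem \ref{isog}. For Theorem \ref{cond}, we show that finitely many inertia elements generate the left ideal of $R$ defined by all of them.

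Appendix \ref{linear} contains a lemma on linear groups. Appendix \ref{examples} gives examples that show the limits of the three theorems.

Throughout, $G_K$ is the absolute Galois group of $K$ and $\rd(K)$ is its root discriminant. Ramification at infinity is always allowed. Homomorphisms and isogenies are over $K$, and simple means simple over $K$. We write $T_pB$ for the Tate module of $B$ and $V_pB=T_pB\otimes\Q_p$. The norm of a prime $\gq$ is $N\gq$.

\section{Some review of finiteness theorems}\label{review}

\begin{theo}[{\cite{Fal}; see also \cite{Del,Zar}}]\label{faltings}
Let $X$ and $Y$ be abelian varieties over $K$.
\begin{enumerate}[{\rm i)}]
\item $V_pX$ is semisimple and $\Hom_{G_K}(V_pX,V_pY)=\Hom(X,Y)\otimes\Q_p$.
\item The image of $\Z_p[G_K]$ in $\End(T_pX)$ has finite index in the commutant of $\End X$. The index is $1$ for all but finitely many $p$.
\item $\gI(K,S)$ has finitely many members of each dimension.
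\end{enumerate}
\end{theo}

By (i), the rational Tate modules of non-isogenous simple varieties have no constituent in common.

\begin{lem}\label{proj}
Let $X_1,\dots,X_t$ be simple and pairwise non-isogenous. There is an integer $c\ge1$ such that, for every prime $p$ and every $i$, some $\theta_{p,i}$ in $\Z_p[G_K]$ acts as $c$ on $V_pX_i$ and as $0$ on $V_pX_j$ for $j\ne i$.
\end{lem}

\begin{proof}
The projector of $X=\prod X_j$ onto $X_i$ is central in $\End X$. Take $c$ to be the product over all $p$ of the indices in Theorem \ref{faltings}(ii).
\end{proof}

By Hermite's theorem, a number field has finitely many extensions of given degree unramified outside a given finite set. We use this freely.

Call a finite $G_K$-module \emph{flat at $\ell$} if it extends to a finite flat group scheme over the completed ring of integers at each prime above $\ell$. Subquotients of finite sums of such modules are again flat at $\ell$. If $V$ is flat at $\ell$ and killed by $\ell$, then the different of $K(V)/K$ has valuation less than $1+\frac1{\ell-1}$ at each prime above $\ell$, where $\ell$ has valuation $1$ \cite{Fon}. By Odlyzko's bounds \cite{Poi}, $\liminf\rd(F)\ge4\pi e^\gamma=22.38\ldots$ as $[F:\Q]\to\infty$.

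\begin{Def}
The pair $(K,\ell)$ is \emph{small} if $\rd(K)\,\ell^{1+1/(\ell-1)}<4\pi e^\gamma$.
\end{Def}

For example, $(\Q,\ell)$ is small for all $\ell\le17$.

\begin{lem}\label{disc}
Let $(K,\ell)$ be small and let $C\ge1$. Consider the fields $F$ with $K\subseteq F\subseteq K(V)$ for some $V$ flat at $\ell$ and killed by $\ell$. If the prime-to-$\ell$ part of the discriminant of $F/K$ has norm at most $C$, then $[F:K]$ is bounded in terms of $K$, $\ell$ and $C$.
\end{lem}

\begin{proof}
Fontaine's bound gives $\rd(F)\le\rd(K)\,\ell^{1+1/(\ell-1)}\,C^{1/[F:\Q]}$.
\end{proof}

We also need two results from group theory.

\begin{theo}\label{groups}
Let $G$ be a profinite group of finite exponent.
\begin{enumerate}[{\rm i)}]
\item {\rm(Wilson \cite{Wil})} $G$ has a finite series of closed characteristic subgroups in which each factor is a pro-$p$ group for some $p$, or a Cartesian power of a finite simple group.
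\item {\rm(Zelmanov \cite{Zel1,Zel2})} If $G$ is a finitely generated pro-$p$ group, then $G$ is finite.
\end{enumerate}
\end{theo}

\begin{Rem}\label{closed}
The class of $r$-moderate groups is closed under subgroups, quotients and extensions. The Galois group of $K(B[\ell^n])$ over the field cut out by the constituents of $B[\ell]$ is an $\ell$-group. Hence moderation of $B$ depends only on the set of those constituents, and it passes to isogeny factors. If $B$ is $r$-moderate at $\ell$, then $\Gal(K(B[\ell^n])/K)$ is $r$-moderate for all $n$.
\end{Rem}

\section{The ring of a family}\label{rings}

Let $\cB$ be any set of abelian varieties over $K$, all good outside $S$.

\begin{Def}
The ring $R=R(\cB)$ is the closure of the image of $\Z_\ell[G_K]$ in $\prod_{B\in\cB}\End(T_\ell B)$.
\end{Def}

Thus $R$ is a profinite $\Z_\ell$-algebra. Recall that a profinite $\Z_\ell$-module $Y$ is finitely generated whenever $Y/\ell Y$ is finite.

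\begin{lem}\label{finite}
Let $\ga$ be a closed two-sided ideal of $R$ such that $R/(\ga+\ell R)$ is finite. Then the simple $B$ in $\cB$ for which $\ga$ kills a non-zero vector of $V_\ell B$ fall into finitely many isogeny classes.
\end{lem}

\begin{proof}
The algebra $(R/\ga)\otimes\Q_\ell$ has finite dimension, so it has finitely many simple modules. The vectors of $V_\ell B$ killed by $\ga$ form a module over this algebra. If it is non-zero, it contains one of those simple modules. Now apply Theorem \ref{faltings}(i).
\end{proof}

The next lemma is needed only for Theorem \ref{cond}. Its proof begins with a profinite form of the Schreier argument for algebras, cf.\ \cite{Lew}.

\begin{lem}\label{left}
Assume that the modules $B[\ell]$, for $B$ in $\cB$, have only finitely many constituents in all. Let $E$ be a subset of $R$ and let $\ga$ be the closed left ideal it generates. If $R/(\ga+\ell R)$ is finite, then $\ga=Re_1+\dots+Re_t$ for finitely many $e_i$ in $E$.
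\end{lem}

\begin{proof}
Let $G$ be the image of $G_K$ in $R^\times$, and let $L$ be the number field cut out by the constituents. The image of $G_L$ is a pro-$\ell$ group unramified outside $S$ and $\ell$. Its Frattini quotient is finite by Hermite's theorem. Hence $G$ has finitely many topological generators $g_j$.

We first show that $\ga$ is finitely generated. Choose $x_1=1,x_2,\dots,x_s$ in $R$ whose images span $R/\ga$ over $\Z_\ell$, and put $X=\sum\Z_\ell x_i$. Choose $y_{ij}$ in $X$ with $g_jx_i-y_{ij}$ in $\ga$. Let $\ga'\subseteq\ga$ be the left ideal generated by these differences and by $X\cap\ga$. It is finitely generated, hence closed. The closed $\Z_\ell$-module $X+\ga'$ contains $1$ and is stable under left multiplication by each $g_j$. A closed submonoid of a profinite group is a subgroup, so $X+\ga'$ contains $G$ and therefore equals $R$. Thus $\ga=\ga'+(X\cap\ga)=\ga'$.

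Let $\gr$ be the open two-sided ideal of elements of $R$ that kill every constituent. Each $y$ in $\gr$ acts nilpotently on each $B[\ell]$, so $y^n\to0$ and $1-y$ is a unit. Hence $\gr$ lies in the Jacobson radical of $R$. Since $\ga$ is finitely generated, $\gr\ga$ is closed and of finite index in $\ga$. So finitely many elements of $E$ generate $\ga/\gr\ga$. By Nakayama's lemma they generate $\ga$.
\end{proof}

\section{A Burnside theorem for number fields}\label{burnside}

Let $\Gamma$ be the Galois group of the maximal extension of $K$ unramified outside $S$. By Hermite's theorem, each open subgroup of $\Gamma$ has finitely many open subgroups of each index.

Bounded local degrees at \emph{all} primes were related to the restricted Burnside problem by Checcoli and Zannier \cite{CZ}. We need a statement involving only finitely many primes.

\begin{lem}\label{exponent}
Every continuous quotient of $\Gamma$ of finite exponent is finite.
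\end{lem}

\begin{proof}
Let $G=G_0\supseteq\dots\supseteq G_n=1$ be the series of Theorem \ref{groups}(i) for such a quotient. Assume by induction that $G_i$ is open. Then $G_i/G_{i+1}$ has finitely many open subgroups of each index. If it is a Cartesian power of a finite simple group, it is therefore finite. If it is a pro-$p$ group, it is finitely generated, and so finite by Theorem \ref{groups}(ii).
\end{proof}

\begin{prop}\label{burn}
Given $K$, $S$ and positive integers $r$ and $e$, there are a number field $L$ and a finite set $Q$ of primes outside $S$ with the following property. Let $F/K$ be a finite Galois extension, unramified outside $S$, with $r$-moderate Galois group. If every $\gq$ in $Q$ has residue degree dividing $e$ in $F$, then $F\subseteq L$. The set $Q$ may be chosen to avoid any given finite set.
\end{prop}

\begin{proof}
Let $H$ be the closed subgroup of $\Gamma$ generated by all $e$-th powers. It is normal, and it is open by Lemma \ref{exponent}. Let $L$ be its fixed field.

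Consider the open normal subgroups $U$ of $H$ such that $H/U$ is simple and $r$-moderate. There are finitely many with $|H/U|\le r$, and the others have prime index. By class field theory, the abelianization of $H$ contains, with finite index, a quotient of the product of the local unit groups of $L$ at the primes above $S$. Only finitely many primes divide the order of this profinite group. Hence there are finitely many $U$ in all.

For each $U$, the set of $g$ in $\Gamma$ with $g^e\notin U$ is open. It is non-empty because $U\ne H$. By Chebotarev's theorem it contains a Frobenius element $\varphi_U$ above some prime $\gq_U$, which we may take outside any given finite set. Let $Q$ consist of the primes $\gq_U$.

Let $F$ be as in the statement, and let $J$ be the subgroup of $\Gamma$ fixing $F$. Suppose that $H\not\subseteq J$. Then $H/(H\cap J)$ is a non-trivial subgroup of $\Gal(F/K)$, so it has an $r$-moderate simple quotient. Thus $H\cap J\subseteq U$ for one of our subgroups $U$. But $\varphi_U^e$ lies in $H$ by definition, and in $J$ by the hypothesis at $\gq_U$. This contradicts the choice of $\varphi_U$.
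\end{proof}

\section{Global conclusions}\label{global}

\subsection{Varieties with few Frobenius eigenvalues}

\begin{proof}[Proof of Theorem \ref{few}]
Enlarge $S$ to contain the primes above $\ell$. Let $e$ be the exponent of $\GL_r(\F_\ell)$, and take $L$ and $Q$ from Proposition \ref{burn}.

Let $B$ satisfy (i) and (ii), and let $\gq$ be in $Q$. Then $\Frob_\gq$ acts semisimply on $V_\ell B$, so its minimal polynomial $\mu_\gq$ has degree at most $r$. This polynomial is monic with integer coefficients, and its roots have absolute value $\sqrt{N\gq}$. Hence there are finitely many possible tuples $(\mu_\gq)_{\gq\in Q}$. Fix one, let $\cB$ be a set of representatives for the classes $B$ that give rise to it, and put $R=R(\cB)$.

We have $\mu_\gq(\Frob_\gq)=0$ in $R$. The constant term of $\mu_\gq$ is prime to $\ell$. So $x$ is a unit in $\F_\ell[x]/(\mu_\gq)$, an algebra of dimension at most $r$, and therefore $x^e=1$ there. It follows that
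$$
\Frob_\gq^{\,e}=1\ \text{ in }R/\ell R\qquad\text{for all }\gq\in Q.
$$
By Remark \ref{closed}, every finite continuous quotient of the image of $G_K$ in $R^\times$ is $r$-moderate. The same then holds for its image in $(R/\ell R)^\times$. By Proposition \ref{burn}, the latter image is a quotient of $\Gal(L/K)$. Its span is dense in $R/\ell R$, so $R/\ell R$ is finite. Lemma \ref{finite}, with $\ga=0$, shows that $\cB$ is finite.
\end{proof}

\subsection{The isogeny criterion}

The following comparison of divisibility with size is familiar. What matters here is that the dimension of $B$ does not enter.

\begin{lem}\label{weil}
Let $B$ be good at $\gq$, let $n$ be a positive integer prime to $\gq$ and let $P$ be in $\Z[x]$. Suppose that $P(\Frob_\gq)$ kills $B[n]$ and that $|P(z)|<n$ on the circle $|z|=\sqrt{N\gq}$. Then every Frobenius eigenvalue of $B\bmod\gq$ is a root of $P$.
\end{lem}

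\begin{proof}
Let $\pi$ be the Frobenius endomorphism of the reduction. Since $P(\pi)$ kills the \'etale group scheme of $n$-torsion points, $P(\pi)/n$ is an endomorphism. So $P(\alpha)/n$ is an algebraic integer for each eigenvalue $\alpha$ of $\pi$. All its conjugates have absolute value less than $1$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isog}]
Put $r=|\GL_{2g}(\F_\ell)|$, so that $r\ge2g$. Apply Theorem \ref{few} twice, to obtain sets $Q_1$ and $Q_2$ with no residue characteristic in common. Let $X_1,\dots,X_t$ represent the members of $\gI(K,S)$ that satisfy its conditions for $Q_1$ or for $Q_2$. This list includes all members of dimension at most $g$, and hence the simple factors of $A$. Take $c$ from Lemma \ref{proj} and set
$$
H=\max_{\gq\in Q_1\cup Q_2}(4N\gq)^g,\qquad M=\max\{H^2,c\},
$$
with $H=1$ if both sets are empty. These depend only on $K$, $S$, $\ell$ and $g$.

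\vspace{2pt}

i) Let $m_a$ be the largest divisor of $m$ composed of residue characteristics from $Q_a$. Since $m_1m_2$ divides $m$, we may assume that $m_1\le\sqrt m$. Then $n=m/m_1$ is prime to $m_1$ and to $Q_1$, and $n>H^k$.

For $\gq$ in $Q_1$, let $P_\gq$ be the characteristic polynomial of Frobenius on $A\bmod\gq$. Then $P_\gq(\Frob_\gq)$ kills every subquotient of a power of $A[n]$. The given filtration therefore shows that $P_\gq(\Frob_\gq)^k$ kills $B[n]$. On the circle $|z|=\sqrt{N\gq}$ we have
$$
|P_\gq(z)|^k\le\bigl(2\sqrt{N\gq}\bigr)^{2gk}\le H^k<n.
$$
By Lemma \ref{weil}, the reduction of $B$ at $\gq$ has at most $2g$ distinct Frobenius eigenvalues.

Because $\ell$ divides $m$, each constituent of $B[\ell]$ is a constituent of $A[\ell]$. So $B$ is $r$-moderate at $\ell$ by Remark \ref{closed}. Hence each simple abelian subvariety $B_0$ of $B$ is isogenous to some $X_i$.

Suppose that this $X_i$ is not an isogeny factor of $A$. Since $m>c^k$, there is a prime $p$ with $v=\ord_p(m)>k\ord_p(c)$. The element $\theta_{p,i}$ kills $A[p^v]$, so $\theta_{p,i}^k$ kills $B[p^v]$. But $\theta_{p,i}^k$ acts on $B_0[p^v]$ as multiplication by $c^k$, which is not zero. This contradiction proves (i).

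\vspace{2pt}

ii) By (i) with $k=1$, the simple factors of $B$ are among the $X_i$. It remains to compare multiplicities. Choose $p$ with $v=\ord_p(m)>\ord_p(c)$. Let $Y$ be either $B$ or $A^d$, and put $T=T_pY$. Let $T_i$ be the intersection of $T$ with the rational Tate module of the $X_i$-isotypic part of $Y$. Then $T_i$ is a direct summand of $T$ over $\Z_p$, and
$$
c\,T_i\subseteq\theta_{p,i}\,T\subseteq T_i.
$$
So $\theta_{p,i}\,Y[p^v]$ lies between $c\,(T_i/p^vT_i)$ and $T_i/p^vT_i$. Both of these groups have $p$-rank equal to $\rk T_i$. Thus the Galois module $Y[p^v]$ determines $\rk T_i$, and with it the multiplicity of $X_i$ in $Y$.
\end{proof}

The same argument shows that approximation by abelian varieties of growing dimension yields no new Galois representations.

\begin{cor}\label{limit}
Let $T$ be a free $\Z_\ell$-module of finite rank with a continuous action of $G_K$, unramified outside $S$. Assume that the characteristic polynomials of Frobenius outside $S$ have rational coefficients. Suppose that, for each $j$, there is a non-zero abelian variety $B_j$, good outside $S$, such that $B_j[\ell^j]$ is a subquotient of a power of $T/\ell^jT$. Then there is a simple abelian variety $X$ such that every constituent of $V_\ell X$ is a constituent of $T\otimes\Q_\ell$.
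\end{cor}

\begin{proof}
Choose $r\ge\max\{\rk T,\,|\GL(T/\ell T)|\}$, and take $Q$ prime to $\ell$ from Theorem \ref{few}. Each $B_j$ is $r$-moderate at $\ell$. For $\gq$ in $Q$, apply Lemma \ref{weil} to a non-zero multiple in $\Z[x]$ of the characteristic polynomial of $\Frob_\gq$ on $T$. It shows that $B_j\bmod\gq$ has at most $r$ distinct eigenvalues once $j$ is large. Hence a single simple $X$ is isogenous to a subvariety of $B_j$ for infinitely many $j$.

If $\theta$ in $\Z_\ell[G_K]$ kills $T$, then for each of those $j$ it is divisible by $\ell^j$ as an endomorphism of some lattice in $V_\ell X$. So $\theta$ is nilpotent on $V_\ell X$. These $\theta$ form a two-sided ideal and $V_\ell X$ is semisimple, so they act as zero. Thus $V_\ell X$ is a module over the image of $\Q_\ell[G_K]$ in $\End(T\otimes\Q_\ell)$. Every simple module over that algebra is a constituent of its faithful module $T\otimes\Q_\ell$.
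\end{proof}

\subsection{Varieties of bounded conductor}

In this subsection, $(K,\ell)$ is small and $S$ contains no prime above $\ell$. Let $f(B)$ be the largest exponent in the conductor of $B$. If $I$ is an inertia group above a prime of $S$, then $(V_\ell B)^I$ has codimension at most $f(B)$. Since $(T_\ell B)^I$ is a direct summand of $T_\ell B$ over $\Z_\ell$, it follows that
\begin{equation}\label{codim}
\dim V-\dim V^I\le f(B)\quad\text{for every subquotient $V$ of $B[\ell]$.}
\end{equation}

We first fix the constituents. For semistable varieties over $\Q$, Brumer and Kramer \cite{BK1} bound the number of one-dimensional constituents in terms of the conductor and the remaining constituents. The next result is less explicit, but it needs no semistability.

\begin{prop}\label{linbound}
Let $\Sigma$ be a finite set of simple $\F_\ell[G_K]$-modules. There is an integer $t$ such that
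$$
2\dim B\le t\,f(B)
$$
for all but finitely many $B$ in $\gI(K,S)$ whose $\ell$-torsion has its constituents in $\Sigma$.
\end{prop}

\begin{proof}
Let $\cB$ represent all members of $\gI(K,S)$ with constituents in $\Sigma$, and put $R=R(\cB)$. Let $E$ consist of the elements $\sigma-1$, as $\sigma$ runs over all inertia groups above primes of $S$. This set is stable under conjugation by $G_K$, so the closed left ideal $\ga$ that it generates is two-sided.

Let $V$ be a finite continuous quotient of the left module $R/(\ga+\ell R)$. It is a subquotient of a finite sum of modules $B[\ell^n]$, so it is flat at $\ell$. It is killed by $\ell$ and unramified outside $\ell$. By Lemma \ref{disc}, $[K(V):K]$ is bounded independently of $V$. As $V$ is cyclic, $\dim V\le[K(V):K]$. Hence $R/(\ga+\ell R)$ is finite.

By Lemma \ref{left}, there are inertia elements $\sigma_1,\dots,\sigma_t$ such that $\ga=\sum R(\sigma_i-1)$. If $2\dim B>t\,f(B)$, then the $\sigma_i$ have a common non-zero fixed vector in $V_\ell B$. That vector is killed by $\ga$. By Lemma \ref{finite}, this happens for only finitely many $B$.
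\end{proof}

\begin{prop}\label{constit}
Fix $r$ and $f$. As $B$ runs over the abelian varieties that are good outside $S$ and $r$-moderate at $\ell$, with $f(B)\le f$, only finitely many simple modules occur as constituents of $B[\ell]$.
\end{prop}

\begin{proof}
By Hermite's theorem, it suffices to bound the dimension of a constituent $V$. Put $G=\Gal(K(V)/K)$. Choose a decomposition $V=W_1\oplus\dots\oplus W_k$ into non-zero subspaces permuted by $G$, with $k$ maximal. Then $G$ permutes the $W_i$ transitively, and the stabilizer of $W_i$ acts irreducibly and primitively on $W_i$. Let $w=\dim W_i$. Let $F$ be the fixed field of the stabilizer of $W_1$, so that $[F:K]=k$.

Suppose that an inertia group $I$ above a prime $v$ of $S$ has $k'$ orbits on the set of $W_i$. Then $\dim V^I\le k'w$, so $k-k'\le f$ by \eqref{codim}. Hence $I$ moves at most $2f$ of the $W_i$. Over the maximal unramified extension of $K_v$, the algebra $F$ therefore splits into factors of degree one and fields of total degree at most $2f$. So the exponent of $v$ in the discriminant of $F/K$ is bounded in terms of $K_v$ and $f$. Lemma \ref{disc} now bounds $k$.

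If $w\le8rf$, we are done. Assume that $w>8rf$, and let $\sigma$ lie in an inertia group above $S$. Then $\rk(\sigma-1)\le f$ on $V$. An element that moves some $W_i$ has $\rk(\sigma-1)\ge w$, so $\sigma$ preserves each $W_i$. By Lemma \ref{prim}, it acts trivially on each of them. Thus $K(V)/K$ is unramified outside $\ell$. Lemma \ref{disc} bounds $|G|$, and $\dim V\le|G|$.
\end{proof}

\begin{theo}\label{condK}
Let $(K,\ell)$ be small, let $\gN$ be an ideal of $K$ prime to $\ell$ and let $r\ge1$. Only finitely many isogeny classes of simple abelian varieties over $K$ have conductor dividing $\gN$ and are $r$-moderate at $\ell$.
\end{theo}

\begin{proof}
Let $S$ be the set of primes dividing $\gN$. Proposition \ref{constit} gives a finite set $\Sigma$ of constituents, and Proposition \ref{linbound} then bounds the dimension. Conclude by Theorem \ref{faltings}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
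By Theorem \ref{condK}, there are finitely many possible simple factors. Each has conductor greater than $1$ by \cite{Abr,Fon}. Conductors multiply in products, so there are at most $\log_2N$ factors, counted with multiplicity.
\end{proof}

\appendix

\section{A lemma on primitive linear groups}\label{linear}

Much sharper bounds of the following type are known; see for example \cite{HLS}. We include a short proof of the version we need. For the generalized Fitting subgroup and components, see \cite[\S31]{Asc}.

\begin{lem}\label{prim}
Let $W$ be a finite-dimensional vector space over $\F_\ell$, and let $H\subseteq\GL(W)$ be irreducible, primitive and $r$-moderate. Then $\dim W\le8r\,\rk(h-1)$ for every $h\ne1$ in $H$.
\end{lem}

\begin{proof}
Write $|h|=\rk(h-1)$. Then $|[h,x]|\le2|h|$ for all $x$ in $H$. By Clifford's theorem and primitivity, $W$ is isotypic for each normal subgroup of $H$. In particular, an abelian normal subgroup acts through the multiplicative group of a field. Hence
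\begin{equation}\label{free}
|z|=\dim W\quad\text{if $z\ne1$ lies in an abelian normal subgroup of $H$.}
\end{equation}
Let $F$ be the Fitting subgroup of $H$ and $E$ the product of its components. The centralizer of $FE$ in $H$ is the center $Z(F)$.

Suppose first that $h$ centralizes $E$. By Thompson's critical subgroup theorem \cite[Theorem 5.3.11]{Gor}, applied to each Sylow subgroup, $F$ has a characteristic subgroup $C$ of class at most $2$ whose centralizer in $F$ is $Z(C)$. Either $h$ lies in $Z(F)$, or it has a non-trivial commutator with an element of $F$. A non-trivial element of $F$ either lies in $Z(C)$ or has a non-trivial commutator with an element of $C$. Finally, $[C,C]\subseteq Z(C)$. So at most three commutators lead from $h$ to a non-trivial element of $Z(F)$ or $Z(C)$. By \eqref{free}, $\dim W\le8|h|$.

Otherwise, $h_1=[h,x]\ne1$ for some $x$ in $E$. If $h_1$ lies in $Z(E)$, apply \eqref{free}. If not, then $h_2=[h_1,y]\ne1$ for some $y$ in a component $L$. Since $L$ is normal in $E$, the element $h_2$ lies in $L$. If it lies in $Z(L)\subseteq Z(E)$, apply \eqref{free} again. In the remaining case, the conjugates of $h_2$ in the quasisimple group $L$ generate $L$, and there are at most $|L/Z(L)|\le r$ of them. The fixed space $W^L$ is a proper submodule of the isotypic $E$-module $W$. If it were non-zero, $L$ would act trivially on all of $W$. Thus $W^L=0$ and $\dim W\le r|h_2|\le4r|h|$.
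\end{proof}

\section{Some examples}\label{examples}

\begin{Ex}
The exponential dependence on $k$ in Theorem \ref{isog}(i) is necessary. Let $A_{/\Q}$ be an elliptic curve without complex multiplication, and let $B$ be its twist by $\Q(\sqrt{-1})$. Then $B[2^k]$ has a filtration with $k$ graded pieces, each isomorphic to the submodule $A[2]$ of $A[2^k]$. But $B$ is not isogenous to $A$.
\end{Ex}

For the remaining examples, let $A_{/K}$ be an elliptic curve without complex multiplication, and let $L_\infty/K$ be an infinite pro-$2$ extension. Let $\cB$ be the set of simple factors of the Weil restrictions of $A$ from the finite Galois layers of $L_\infty/K$. All of them have solvable $2$-division fields.

The module $V_2A$ is absolutely irreducible on each open subgroup of $G_K$. So its tensor products with the distinct absolutely irreducible representations of the finite quotients of $\Gal(L_\infty/K)$ are irreducible and pairwise non-isomorphic. Hence $\cB$ contains infinitely many isogeny classes.

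\begin{Ex}
The set $Q$ in Theorem \ref{few} must depend on $S$. Take $K=\Q$, and let $Q$ be any finite set of primes of good reduction for $A$. By the Golod--Shafarevich inequality, there is an infinite pro-$2$ extension $L_\infty/\Q$, ramified at finitely many primes, in which $Q$ splits completely; cf.\ \cite{HMR}. The members of $\cB$ are then good outside a fixed set disjoint from $Q$. At each prime of $Q$, they have at most two distinct Frobenius eigenvalues.
\end{Ex}

\begin{Ex}
Theorem \ref{condK} fails without some condition on $K$. Choose $K$ so that $A$ has good reduction everywhere, and enlarge it until its $2$-class field tower $L_\infty$ is infinite. Then every member of $\cB$ has trivial conductor.
\end{Ex}

\end{document}
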